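\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal Row Minima Search in\\ Totally Monotone h-Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider the \emph{row minima} problem for totally monotone partial
matrices whose defined entries form one range in each row
(\emph{h-matrices}) or in each column (\emph{v-matrices}). In 1990 Klawe
proved that both classes require $\Omega(n\alpha(n))$ entry evaluations when
the dimensions are $\Theta(n)$. We close the gap for h-matrices, with a
deterministic algorithm that takes $O(n+q\,\alpha(n))$ time on $q$ rows and
$n$ columns. The proof merges columns lazily, in a way that resembles how Golin et al.\ merge
Cartesian trees, and charges each merge to the entropy of the questions that
will be put to it. For v-matrices we obtain a deterministic
$O(n\alpha(n)^2)$ time bound, which improves the randomized
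$O(n\alpha(n)\log^* n\log\log n)$ bound of Chan (SODA 2021).
\end{abstract}

\section{Introduction}

This paper concerns the search for row minima in a partial matrix $A$ with
$q$ rows and $n$ columns. The set of defined positions, called the
\emph{shape} of $A$, is given. The entries come from a totally ordered set
and are evaluated on demand at unit cost. We take the entries of a row to be
distinct, with ties broken by column index. Column $j$ \emph{beats} column
$j'$ in row $i$ if $A[i,j]<A[i,j']$. The matrix is \emph{totally monotone}
if, whenever $i<i'$, $j<j'$ and all four entries are defined,
\begin{equation}\label{eq:tm}
j \text{ beats } j' \text{ in row } i \quad\Longrightarrow\quad
j \text{ beats } j' \text{ in row } i'.
\end{equation}
The other conventions in use reduce to this one by reversing the rows or the
order of the values. All matrices below are totally monotone. The
\emph{winner} of a set of columns in a row is the member that beats all the
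others, and to \emph{search} $A$ is to find the winner of every nonempty row.

We distinguish the following shapes. A matrix is \emph{complete} if all its
entries are defined. In an \emph{h-matrix}, the defined entries of each row
form a range of consecutive columns. An h-matrix is \emph{1-sided} if all
ranges begin at the first column or all end at the last, and \emph{2-sided}
in general. In a \emph{v-matrix}, the defined entries of each column form a
range of consecutive rows. Searching an h-matrix includes answering a batch
of range minimum queries on the rows of a Monge matrix. Searching a v-matrix
includes evaluating the lower envelope of line segments, sorted by slope, at
sorted abscissae.

We first work with \emph{decision trees}, which are built for a known shape
and compare two entries of one row at each node. We take one notion from the
study of range maximum encodings by Golin et al.~\cite{golin}. They measure a
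problem by its \emph{effective entropy}, the logarithm of the number of
possible answers to its queries. Their merging lemma encodes the Cartesian
tree of the pointwise maximum of two rows without ever encoding that maximum:
it records only the comparisons that the construction of the joint tree asks
for. Our merging resembles this, with an arbitrary decision tree in the role of the
joint tree. A tree of depth $T$ that runs on merged columns can ask only
$2^T$ different sequences of questions, however many rows there are. We show
how to pay for these $T$ bits instead of paying for each question.

\paragraph{Previous Work.}
The SMAWK algorithm \cite{smawk} searches a complete matrix with $x$ rows and
$y$ columns in $O(x+y)$ time. It makes at most $c_0(x+y)$ comparisons, all
within rows, for an absolute constant $c_0$. Aggarwal and Klawe \cite{ak}
studied \emph{staircases}, the 1-sided matrices whose range lengths are
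sorted. Klawe and Kleitman \cite{kk} searched them in $O(n\alpha(n))$ time,
where $\alpha$ is the inverse Ackermann function, and Chan \cite{chan} gave
an $O(n)$ expected bound in the Monge case.

Klawe \cite{klawe} proved that any algorithm for searching $n\times 2n$
h-matrices, or $2n\times n$ v-matrices, can be forced to evaluate
$\Omega(n\alpha(n))$ entries. For both classes, cutting the ranges into
dyadic pieces and applying SMAWK takes $O(n\log n)$ time. Chan \cite{chan}
improved this for v-matrices to $O(n\alpha(n)\log^* n\log\log n)$ expected
time, and removed the $\log^* n$ factor in the Monge case. For general
h-matrices we know of no $o(n\log n)$ bound, even randomized and even if only
comparisons are counted. Data structures for individual range queries in
Monge matrices appear in \cite{gmw}.

Several of our ingredients are classical. Halving a weighted set of possible
outcomes goes back to Fredman \cite{fredman} and to Littlestone and Warmuth
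\cite{lw}. Sharing one binary search among many unknown thresholds is due to
Gao et al.~\cite{gao}, and bounding a sum of binary searches by concavity
follows Koml\'os \cite{komlos}. The cutting of ranges into $O(\alpha(n))$
pieces is a version of \cite{yao,as}. Tables of optimal decision trees were
used by Larmore \cite{larmore} and by Pettie and Ramachandran \cite{pr}.
Khanna, Putterman and Song recently obtained linear time for minimum spanning
trees by bounding the depth of such trees (see the account in \cite{zadeh}).
Our overall plan is similar, but we use none of their results.

\subsubsection{Our Results.}
For matrices whose two dimensions are $\Theta(n)$, the running times are as
follows. Both new algorithms are deterministic.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
shape & lower bound \cite{klawe} & previous upper bound & this paper\\
\hline
h-matrix & $\Omega(n\alpha(n))$ & $O(n\log n)$ & $O(n\alpha(n))$\\
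\hline
v-matrix & $\Omega(n\alpha(n))$ &
$O(n\alpha(n)\log^* n\log\log n)$ expected & $O(n\alpha(n)^2)$\\
\hline
\end{tabular}
\end{center}
In more detail:
\begin{enumerate}
\item An h-matrix can be searched with $O(n+q\,\alpha(n))$ comparisons
(Theorem~\ref{thm:two}), and in the same time on a RAM with logarithmic word
size (Theorem~\ref{thm:ram}). This matches Klawe's lower bound and is our
main result.
\item As a step towards it, we search 1-sided matrices with
$O(n\log(2+q/n))$ comparisons (Theorem~\ref{thm:one}).\footnote{Logarithms
are binary.} The range lengths may come in any order, and the bound grows
only logarithmically with $q$. Both features are needed for the 2-sided case.
\item A v-matrix can be searched in $O(n\,\alpha(q)^2+q\,\alpha(q))$ time
(Theorem~\ref{thm:v}). Here we fall short of the lower bound by a factor
$\alpha$.
\end{enumerate}
Section~\ref{sec:rows} bounds the comparisons for h-matrices,
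Section~\ref{sec:cols} treats v-matrices, and Section~\ref{sec:ram} gives the
RAM algorithm for h-matrices.

\section{Row Ranges}\label{sec:rows}

Only comparisons are counted in this section. We begin with two ways of
merging columns (Lemmas~\ref{lem:merge} and~\ref{lem:look}), and then treat
1-sided ranges (Theorem~\ref{thm:one}) and 2-sided ranges
(Theorem~\ref{thm:two}).

\subsection{Merging columns.}

The first lemma is the counterpart, for totally monotone matrices, of the
upper bound in the merging lemma of \cite{golin}.

\begin{lemma}\label{lem:merge}
Let $S$ and $S'$ be sets of columns, with $S$ entirely to the left of $S'$,
that are defined in a set $R$ of $y$ rows. The rows of $R$ in which the
winner of $S\cup S'$ lies in $S$ form a final segment of $R$. If the winners
of $S$ and of $S'$ are known throughout $R$, then $\lceil\log(y+1)\rceil$
comparisons give the winners of $S\cup S'$.
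\end{lemma}

\begin{proof}
A column of $S$ that beats all of $S'$ in some row does so in every later row
of $R$, by (\ref{eq:tm}). We find the start of the segment by binary search,
comparing the two known winners at each step.
\qed
\end{proof}

In particular, the winner of a complete matrix moves weakly to the left as
the row index grows. We shall sum the cost in Lemma~\ref{lem:merge} using
concavity:
\begin{equation}\label{eq:conc}
\sum_{g=1}^m y_g\le Y \quad\Longrightarrow\quad
\sum_{g=1}^m\lceil\log(y_g+1)\rceil\le m\bigl(1+\log(1+Y/m)\bigr).
\end{equation}

Take $m$ consecutive \emph{groups} of $d$ columns each in an h-matrix $A$.
The \emph{merged matrix} $\bar A$ has one column for each group. The entry
$\bar A[i,g]$ is defined if the range of row $i$ contains all of group $g$,
and it is then the least entry of the group in that row. By
Lemma~\ref{lem:merge}, $\bar A$ is again a totally monotone h-matrix.
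Simulating a comparison in $\bar A$ directly costs $2d-1$ comparisons in $A$,
which cancels the gain of having $d$ times fewer columns. The next lemma, on
which the paper rests, does better by looking ahead.

\begin{lemma}\label{lem:look}
There are constants $d\ge4$ and $c$ such that the following holds for groups
of size $d$. For every decision tree $\mathcal T$ of depth $T$ on the shape
of $\bar A$, the leaf reached by $\bar A$ can be found with at most
$dT/4+cm$ comparisons in $A$.
\end{lemma}

\begin{proof}
We walk down $\mathcal T$. A node that compares $\bar A[i,g]$ with
$\bar A[i,g']$ makes two \emph{requests}, $(i,g)$ and $(i,g')$. Once the
winners of both groups in row $i$ are known, one comparison decides the node.
It remains to bound the cost of serving requests.

\paragraph{Cells and weights.}
For each group we keep a set of \emph{probed} rows, initially empty, in which
its winner has been computed. They cut the remaining rows that contain the
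group into \emph{cells}: one before the first probed row, one between each
two consecutive probed rows, and one after the last. Empty cells are kept.
The \emph{width} $\omega(J)$ of a cell $J$ is the distance between the
winners in the two probed rows that enclose it. The rightmost column of the
group stands in for a missing earlier row, and the leftmost for a missing
later row. Every winner in $J$ lies between these two columns. So a request
needs no work if its row is probed or lies in a cell of width $0$. When a
cell is cut by new probes, the widths of the parts add up to its width.

For a leaf $h$ of $\mathcal T$ and a set $J$ of rows of group $g$, let
$c_h(J)$ be the number of requests $(i,g)$ with $i\in J$ on the path from the
root to $h$. Define
\[
w(h)=\prod_J\bigl(1+d\,c_h(J)\bigr)^{\omega(J)},\qquad W=\sum_h w(h).
\]
The product is over the cells of all groups, and the sum is over the leaves
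below the current node. We always have $W\ge1$, and moving to a child does
not increase $W$.

At the start each group is one cell of width $d-1$. A path makes at most $2T$
requests, and $(1+dy)^{d}\le(d^2(1+y/d))^d\le d^{2d}e^{y}$ for $y\ge0$. There
are at most $2^T$ leaves, so initially
\begin{equation}\label{eq:w0}
W\le 2^T d^{2dm}e^{2T}\le 2^{4T}d^{2dm}.
\end{equation}

\paragraph{A probing step.}
Suppose that the current node requests a row in a cell $J$ of positive width.
Then $c_h(J)\ge1$ for every leaf $h$ below it, so
\[
\mu(i)=\sum_h\frac{w(h)}{W}\cdot\frac{c_h(\{i\})}{c_h(J)}\qquad(i\in J)
\]
is a probability distribution on $J$. For $k=1,\ldots,d$ we probe the first
row of $J$ at which the cumulative value of $\mu$ is at least $k/d$. One call
of SMAWK does this with at most $2c_0d$ comparisons. Each new cell
$J'\subseteq J$ has $\mu(J')\le1/d$.

The new widths add up to $\omega(J)\ge1$, so some new cell $J^*$ has positive
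width. The new weight $w'(h)$ of a leaf therefore satisfies
\[
\frac{w'(h)}{w(h)}
=\prod_{J'}\left(\frac{1+d\,c_h(J')}{1+d\,c_h(J)}\right)^{\omega(J')}
\le\frac{1+d\,c_h(J^*)}{1+d\,c_h(J)}
\le\frac1d+\frac{c_h(J^*)}{c_h(J)},
\]
because no factor of the product exceeds $1$. Summing over $h$, the new total
is at most $W(1/d+\mu(J^*))\le2W/d$.

\paragraph{The total cost.}
We repeat probing steps until both requests of the current node are served.
By (\ref{eq:w0}), the whole walk has at most $(4T+2dm\log d)/\log(d/2)$
steps. Since $\log d\le2\log(d/2)$, the number of comparisons is at most
\[
\left(1+\frac{8c_0d}{\log(d/2)}\right)T+8c_0d^2m .
\]
Choose a power of two $d$ for which the coefficient of $T$ is at most $d/4$.
\qed
\end{proof}

From now on $d$ is this constant, and $O(\cdot)$ hides factors that depend on
it.

\subsection{1-sided ranges.}

\begin{theorem}\label{thm:one}
A 1-sided matrix with $q$ rows and $n$ columns can be searched with
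$O(n\log(2+q/n))$ comparisons.
\end{theorem}

\begin{proof}
Reversing both rows and columns preserves (\ref{eq:tm}), so we may assume
that the range of row $i$ is $[1,r_i]$. We prove the bound $Cn\log(d+q/n)$
for all $q$ by induction on $n$, where $C$ is a large constant. Form
$m=\lfloor n/d\rfloor$ groups from the left. Row $i$ contains
$g_i=\lfloor r_i/d\rfloor$ of them.

If $m\ge1$, the merged matrix is 1-sided. The function $x\log(d+q/x)$
increases with $x$, and $d+dz\le(d+z)^2$ for $z\ge0$. By induction the merged
matrix therefore has a decision tree of depth
\[
T\le Cm\log(d+q/m)\le\frac{Cn}{d}\log(d+dq/n)
\le\frac{2Cn}{d}\log(d+q/n).
\]
Lemma~\ref{lem:look} runs this tree with $\frac12Cn\log(d+q/n)+O(n)$
comparisons. Every row with $g_i\ge1$ now knows its winning group.

Next, for each group, take the rows that it wins and merge its $d$ columns
one at a time by Lemma~\ref{lem:merge}. Every row now knows the winner of
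$[1,dg_i]$, if this range is nonempty. Finally, for $g=0,\ldots,m$, take the
rows with $g_i=g$ and merge in the columns $dg+1,\ldots,dg+d-1$ one at a
time, each in those rows that contain it. In each of these two phases a row
belongs to at most one of at most $m+1$ sets. By (\ref{eq:conc}) they cost
$O(n\log(d+q/n))$, with a constant independent of $C$. For large $C$ this
completes the induction, including the base case $m=0$.
\qed
\end{proof}

For $q\ge n\ge2$ this bound equals the effective entropy up to a constant
factor. Indeed, the complete matrices $A[i,j]=(j-w_i)^2$ realize all
$\binom{q+n-1}{n-1}$ nonincreasing sequences $(w_i)$ of winners.

\subsection{2-sided ranges.}\label{sec:two}

Let $a_0(s)=s+1$, and let $a_k(s)$ be the result of applying $a_{k-1}$ to $s$
a total of $s+1$ times. Each $a_k$ is increasing. We define $\alpha(n)$ as
the least $k\ge1$ with $a_k(1)\ge n$.

A \emph{unit of scale $s$} is an interval $[xd^s,(x+1)d^s)$ with $x$ an
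integer. We write $\lfloor x\rfloor_s$ and $\lceil x\rceil_s$ for $x$ rounded
down and up to a multiple of $d^s$.

\begin{lemma}\label{lem:tree}
Let $\Lambda\ge1$.
\begin{itemize}
\item[(a)] There is a tree on the scales $0,\ldots,\Lambda$, with root $0$
and height $H\le\alpha(\Lambda+1)+1$, in which each node $s$ has at most
$s+1$ children and the subtree of $s$ is an interval $[s,e(s))$.
\item[(b)] Every interval $[\ell,r)\subseteq[0,d^\Lambda)$ is a disjoint
union of at most $K=d+2H$ \emph{pieces}. Each piece has a scale $s$, and is a
unit of scale $s$, a \emph{prefix}
$[\lfloor r\rfloor_{s'},\lfloor r\rfloor_s)$ or a \emph{suffix}
$[\lceil\ell\rceil_s,\lceil\ell\rceil_{s'})$, where $s'$ is a child of $s$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We show by induction on $k$ that if $1\le s<e\le a_k(s)$, then $[s,e)$
carries such a tree with root $s$ and height at most $k$. For $k=0$ it is a
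single node. For $k\ge1$, put $s_1=s+1$ and $s_{t+1}=a_{k-1}(s_t)$. Then
$s_{s+2}\ge a_k(s)\ge e$, so the nonempty intervals
$[s_t,\min\{s_{t+1},e\})$ with $t\le s+1$ partition $[s+1,e)$. Hang their
trees below $s$. To finish, hang the tree for $[1,\Lambda+1)$ below $0$.

(b) Let $L\le\Lambda$ be the largest scale with
$\lceil\ell\rceil_L\le\lfloor r\rfloor_L$. By maximality,
$[\lceil\ell\rceil_L,\lfloor r\rfloor_L)$ consists of fewer than $d$ units of
scale $L$. The rest of $[\ell,r)$ is covered by one prefix and one suffix for
each edge on the path from $L$ to the root. Empty pieces are dropped.
\qed
\end{proof}

A prefix or suffix in (b) is a union of units of scale $s$. It lies at one
end of a unit of scale $s'$, which we call its \emph{host}.

\begin{theorem}\label{thm:two}
An h-matrix with $q$ rows and $n$ columns can be searched with
$O(n+q\,\alpha(n))$ comparisons.
\end{theorem}

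\begin{proof}
Let $n\ge2$ and $\Lambda=\lceil\log_d n\rceil$. Cut each range into at most
$K=O(\alpha(n))$ pieces by Lemma~\ref{lem:tree}. Adding undefined columns, we
may assume that the columns are $[0,n)$ with $n=d^\Lambda$. Let $A_0=A$, and
let $A_{s+1}$ be the merged matrix of $A_s$. The columns of $A_s$ are the
$n_s=n/d^s$ units of scale $s$. Put $\lambda=\log(2+Kq/n)$.

For $s=\Lambda,\ldots,0$ we build a decision tree on $A_s$ that finds, for
every piece of scale at least $s$, the unit of scale $s$ that contains its
winner. Let $T_s$ be its depth. A piece of scale $\Lambda$ is a single unit,
so $T_\Lambda=0$. For $s<\Lambda$ the tree has three phases.
\begin{enumerate}
\item Run the tree for scale $s+1$ by Lemma~\ref{lem:look}. This costs
$dT_{s+1}/4+O(n_s)$.
\item Each piece of scale greater than $s$ now knows its winning unit $U$ of
scale $s+1$. For each $U$, merge its $d$ subunits by Lemma~\ref{lem:merge},
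in the rows of the pieces that $U$ wins. There are at most $Kq$ pieces, so by
(\ref{eq:conc}) this costs
$O(n_s\log(2+Kq/n_{s+1}))=O(n_s(s+1)\lambda)$.
\item Search the pieces of scale exactly $s$. Units need no work. Fix a child
$s'$ of $s$. The prefixes with a common host of scale $s'$ form a 1-sided
submatrix of $A_s$, and we search it by Theorem~\ref{thm:one}. These hosts
have equal sizes and $n_s$ columns in all, and each row has at most one
prefix in them. By concavity the cost is
$O(n_s\log(2+q/n_s))=O(n_s(s+1)\lambda)$. Suffixes are symmetric, and there
are at most $s+1$ choices of $s'$.
\end{enumerate}
Thus $T_s\le dT_{s+1}/4+O(n_s(s+1)^2\lambda)$, and
\[
T_0=O\Bigl(n\lambda\sum_{s\ge0}\frac{(s+1)^2}{4^s}\Bigr)
=O(n\lambda)=O(n+Kq).
\]
We now have the winner of every piece. Fewer than $K$ further comparisons per
row give the winners of the rows.
\qed
\end{proof}

\begin{corollary}
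$\Theta(n\alpha(n))$ comparisons are necessary and sufficient to search an
$n\times2n$ h-matrix. The effective entropy of its row minima is only
$O(n\log(1+\alpha(n)))$ bits.
\end{corollary}

\begin{proof}
The lower bound is Klawe's \cite{klawe}. The answers are encoded by the $T_0$
outcomes of the tree above and $\lceil\log K\rceil$ bits per row that name
the winning piece.
\qed
\end{proof}

\section{Column Ranges}\label{sec:cols}

For v-matrices we apply Lemma~\ref{lem:tree} to the rows. The algorithm is
explicit and does not use Lemma~\ref{lem:look}. Its splitting step is of the
kind used in \cite{ak,kk}, and the order of the splits follows the prefix
circuits of Chandra, Fortune and Lipton \cite{cfl}.

\begin{theorem}\label{thm:v}
A v-matrix with $q$ rows and $n$ columns can be searched deterministically in
$O(n\,\alpha(q)^2+q\,\alpha(q))$ time.
\end{theorem}

\begin{proof}
Pad the rows to $[0,q)$ with $q=d^\Lambda$, and cut the range of each column
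by Lemma~\ref{lem:tree}. This takes $O(K)$ time per column, since the scale
$L$ in that proof can be read from a table of highest set bits. We regard a
piece as a column together with a row interval. Throughout, the pieces of one
column are disjoint, and the winner of each row has a piece covering that
row.

\paragraph{Splitting.}
Take $x$ pieces with a common interval $I$, sorted by column, and a partition
of $I$ into consecutive parts $I_1,\ldots,I_y$. Their columns form a complete
matrix on $I$. Use SMAWK to find its winner $w_t$ in the last row of each
$I_t$, and let $w_0$ be its rightmost column. Replace the pieces by giving
each $I_t$ those of the $x$ columns that lie in $[w_t,w_{t-1}]$. Winners move
to the left, so the invariants are kept. The split takes $O(x+y)$ time and
adds fewer than $y$ pieces.

\paragraph{Types.}
Every piece has a \emph{type}, which determines its interval and the
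partition used to split it.
\begin{itemize}
\item[(a)] Each unit is a type. A unit of scale $s'>0$ is partitioned into
units whose scale is the parent of $s'$.
\item[(b)] There is a suffix type $(s,s',x)$, with interval
$[x,\lceil x\rceil_{s'})$, whenever $x$ is a multiple of $d^s$ and
$s'\le\Lambda$ is a child of $s$ or equals $e(s)$. Let $s_1<\cdots<s_k$ list
the children of $s$ smaller than $s'$, followed by $s'$. Then $s_1=s+1$, and
$s_{t+1}=e(s_t)$ for $t<k$. The interval is partitioned into fewer than $d$
units of scale $s$, which fill $[x,\lceil x\rceil_{s+1})$, and the nonempty
suffixes of types $(s_t,s_{t+1},\lceil x\rceil_{s_t})$ for $t<k$.
\item[(c)] Prefix types are symmetric.
\end{itemize}
All the initial pieces have such types. For each $s$, there are
$O((s+2)q/d^s)$ suffix and prefix types, with at most $d+s+1$ parts each.
The units whose scale is a child of $s$ have at most $(s+1)q/d^s$ parts
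together. Summing over $s$, there are $O(q)$ types and $O(q)$ parts in all.

\paragraph{Rounds.}
In the first $H+1$ rounds we split the suffix and prefix types, by increasing
depth of $s$ in the tree. In the next $H$ rounds we split the units, by
decreasing depth of their scale. Each split creates only units of scale $0$
and pieces whose types come in later rounds. Hence every type is split at
most once, and there are never more than $Kn+O(q)$ pieces.

At the start of a round we scan the columns from left to right and distribute
their pieces to the types, which leaves each type sorted by column. A round
therefore takes $O(Kn+q)$ time. At the end every piece is a single row, and
one more scan finds the winners. The total is $O(H(Kn+q))$, and both $H$ and
$K$ are $O(\alpha(q))$.
\qed
\end{proof}

\section{A RAM Algorithm for h-Matrices}\label{sec:ram}

The weights in Lemma~\ref{lem:look} range over exponentially many leaves, so
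Theorem~\ref{thm:two} does not yet give a time bound. We now reduce an
h-matrix, in linear time, to matrices so small that optimal decision trees
for them can be tabulated. Let $p=\lceil\log n\rceil\ge2$. The first lemma
gives fast access to the winner of a group of columns.

\begin{lemma}\label{lem:eval}
Consider a complete matrix with at most $n$ rows and with $b$ columns.
Suppose that a row must be \emph{opened}, in $O(p^2)$ time, before its
entries can be read in constant time. After $O(b)$ time of preprocessing, the
winner of any row can be found in $O(p^3)$ time.
\end{lemma}

\begin{proof}
Let $z=10p^3$. A \emph{block} is a set of $z$ columns, arranged into $5p$
batches of $p^2$ disjoint pairs.

\paragraph{Probing a block.}
Let $J$ be an interval of rows, each with initial weight $1$. For each batch
in turn, open a weighted median $i$ of $J$ and compare the columns of each
pair in row $i$. If the left column wins in at least half of the pairs, halve
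the weights of the rows $\ge i$. Otherwise halve the weights of the rows
$\le i$. By (\ref{eq:tm}), in every row that is halved, at least $p^2/2$
columns of the batch are known to lose.

Each batch multiplies the total weight by at most $3/4$, so the final total
is at most $2^p(3/4)^{5p}\le2^{-p}$. Every row is thus halved at least $p$
times, and has at least $p^3/2=z/20$ known losers in the block. On an
interval that contains no probed row, these losers are the same for all rows.
The weights are $O(p)$-bit numbers and are constant on $O(p)$ intervals, so a
batch takes $O(p^2)$ time and the block takes $O(z)$.

\paragraph{Buckets.}
A \emph{bucket} is an interval $J$ of rows with a sorted list of columns that
contains the winner of each row of $J$. It is \emph{large} if the list is
longer than $4z$. We start with a single bucket that holds all rows and
columns.

Given a large bucket with $x$ columns, cut its list into blocks of
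consecutive columns and a remainder of fewer than $z$, and probe every block
on $J$. Sort the at most $x/(2p^2)$ probed rows, and record their winners
using SMAWK. Each nonempty gap that these rows leave in $J$ becomes a new
bucket. Its list is the part of the old list between the two enclosing
winners, inclusive, where an end of the list stands in for a missing winner.
If this list has length $x'>4z$, then at least $x'-2z\ge x'/2$ of its columns
lie in whole blocks. We delete the known losers of these blocks, which
removes at least $x'/40$ columns. All this takes $O(x)$ time.

The lengths $x'$ of the new lists before deletion satisfy
$\sum(x'-1)\le x$. As $4z\ge80$, the new large buckets have at most
$\frac{39}{40}\cdot\frac{80}{79}x=\frac{78}{79}x$ columns in total. Recursing
until no bucket is large therefore takes $O(b)$ time. We recurse in row
order, so that the probed rows and final buckets come out sorted. To find the
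winner of a row, locate it by binary search and, unless it was probed, open
it and scan its bucket.
\qed
\end{proof}

\begin{lemma}\label{lem:reduce}Let $n$ be sufficiently large and $b=p^5$. Searching an h-matrix with at most
$n$ columns and $q\le n$ rows reduces, in $O(n)$ time, to searching $O(n/b)$
h-matrices. Each has at most $b$ rows and $b$ columns, and together they have
at most $2q$ rows.
\end{lemma}

\begin{proof}
Cut the columns into groups of $b$. Each range consists of a run of whole
groups and at most two fragments, each within one group. List the fragments
of each group in row order, and cut the list into chunks of at most $b$.
These chunks are the small matrices. It remains to find the winner of every
run in $O(n)$ total time.

\paragraph{Instances.}
Build a complete binary tree over the groups. A run of two or more groups
splits, at the lowest node that contains it, into a suffix of the left child
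and a prefix of the right child. This node is found in constant time by table
lookup. Each internal node thus gives two 1-sided \emph{instances} whose
columns are groups. A group belongs to at most $p$ instances. For each
instance, store its rows in order, with a binary tree of maxima over their
range lengths. The first row $\ge i$ of an instance that contains a given
group can then be found in $O(p)$ time.

For a group $g$, define a complete matrix with rows $1,\ldots,q$ as follows.
Its row $i$ is a copy of the first row $\ge i$ that contains $g$ in some
instance. If there is no such row, the entries of row $i$ increase from left
to right. This matrix is totally monotone, and a row can be opened in
$O(p^2)$ time. We apply Lemma~\ref{lem:eval} to every group, in $O(n)$ total
time. Two groups can now be compared in a row of an instance in $O(p^3)$
time.

\paragraph{Thresholds.}
Consider a prefix instance with groups $1,\ldots,k$; suffix instances are
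symmetric. Let $\beta_g$ be the first of its rows that contains $g$ and in
which $g$ is beaten by an earlier group, or $\infty$ if there is none. By
Lemma~\ref{lem:merge}, in a row $i$ that contains $g$,
\begin{equation}\label{eq:beta}
\text{the winner of groups $1,\ldots,g$ is the largest $g'\le g$ with
$\beta_{g'}>i$.}
\end{equation}
We compute $\beta_2,\ldots,\beta_k$ in order, each by binary search on the
rows. A step of the search moves to the next row that contains $g$, finds the
winner of $1,\ldots,g-1$ from (\ref{eq:beta}) using a tree of maxima on the
known thresholds, and compares it with $g$. A threshold costs $O(p^4)$ time.
There are $O(pn/b)$ thresholds in all instances, so the total is $O(n)$.

\paragraph{Winners.}
To evaluate (\ref{eq:beta}) for all rows of an instance, scan them in order
and delete group $g$ when row $\beta_g$ is reached. Keep the groups
partitioned into intervals, each consisting of a surviving group and the
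deleted groups that follow it. A deletion unites two intervals, and we
relabel the shorter one. Each row then costs $O(1)$ time. Relabelling and
sorting the thresholds cost $O(k\log k)$, which sums to $O(n)$ over all
instances.

Each run now has at most two candidate groups. For each group, run SMAWK on
the rows in which it is a candidate; this takes $O(n)$ time overall. Once the
small matrices have been searched, each row has at most four candidate
columns, and we compare them.
\qed
\end{proof}

\begin{theorem}\label{thm:ram}
An h-matrix with $q$ rows and $n$ columns can be searched deterministically
in $O(n+q\,\alpha(n))$ time on a RAM with $\Theta(\log(n+q))$-bit words.
\end{theorem}

\begin{proof}
For bounded $n$ we scan every row. Otherwise, cut the rows into
$\lceil q/n\rceil$ chunks of at most $n$, apply Lemma~\ref{lem:reduce} to each
chunk, and apply it again to each resulting matrix. In $O(n+q)$ time this
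leaves $O((n+q)/b')$ matrices with at most $b'=O((\log\log n)^5)$ rows and
columns each, and at most $4q$ rows in total.

There are $2^{O(b'\log b')}$ shapes of this size. For each shape there are at
most $(b'!)^{b'}$ ways to order the entries within the rows, and at most
$3^{b'^3}$ ways to assign outcomes to a set of comparisons. A minimax
computation over these assignments finds a decision tree of least depth for
the totally monotone orderings. All shapes together take
$2^{O(b'^3)}=n^{o(1)}$ time.

For a small matrix with $q'$ rows, we compute the code of its shape in
$O(b')$ time, look up its tree, and follow the tree to a leaf. By
Theorem~\ref{thm:two} this takes $O(b'+q'\alpha(b'))$ time. The sum over all
small matrices is $O(n+q\,\alpha(n))$.
\qed
\end{proof}

\section{Conclusions and Open Problems}

Searching an $n\times2n$ totally monotone h-matrix takes
$\Theta(n\alpha(n))$ time, so Klawe's lower bound is tight for this class.
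For v-matrices the complexity lies between $\Omega(n\alpha(n))$ and
$O(n\alpha(n)^2)$, and we have not determined it. Our merging argument does
not carry over, because adjacent columns with different row ranges need not
merge into a totally monotone column. The algorithm for h-matrices is also
far from practical, since $d$ is exponential in the constant $c_0$ of SMAWK.
An optimal algorithm that needs no tables would be of interest.

\end{document}
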